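\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Finiteness properties via almost equivariant maps]{Finiteness properties of group pairs via\\ almost equivariant maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\numberwithin{equation}{section}
\newcommand{\enum}{\textup{(\roman*)}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfFP}{\mathsf{FP}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Li and S\'anchez Salda\~na that the finiteness properties~$\sfF_n$ and~$\sfFP_n$ of group pairs pass to quasi-retracts.
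\end{abstract}

\maketitle

\section{Introduction}

The finiteness properties~$\sfF_n$ and~$\sfFP_n$ of a group are defined through classifying spaces and resolutions, yet they depend only on its large-scale geometry.
Alonso~\cite{Alonso94} proved that both pass to quasi-retracts, and Li and S\'anchez Salda\~na~\cite{LSS} extended this result from groups to group pairs.
The purpose of this note is to derive their theorem directly from the definitions, which we recall first.

\subsection*{Finiteness properties of group pairs}

Let~$G$ be a finitely generated group and let~$\calP$ be a non-empty finite collection of subgroups, with repetitions allowed.
Then~$(G,\calP)$ is called a \emph{group pair}.
We write
\[
	G/\calP\coloneqq \coprod_{P\in \calP}G/P
	\qquad\text{and}\qquad
	\Delta_{G/\calP}\coloneqq \ker\bigl(\IZ[G/\calP]\to \IZ\bigr),
\]
where the map sends each coset to~$1$.
A module is \emph{of type~$\sfFP_m$} if it has a projective resolution whose terms of degree~$\le m$ are finitely generated.
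A $G$-CW-pair~$(X,A)$ is \emph{relatively free} if~$G$ permutes the cells outside~$A$ freely.

\begin{defn}
Let~$n\ge 1$. A group pair~$(G,\calP)$ is
\begin{itemize}
	\item \emph{of type~$\sfFP_n$} if~$\Delta_{G/\calP}$ is a $\IZ G$-module of type~$\sfFP_{n-1}$;
	\item \emph{of type~$\sfF_n$} if there is a relatively free $G$-CW-pair~$(X,G/\calP)$ with~$X$ contractible and with cocompact $n$-skeleton~$X^{(n)}$.
\end{itemize}
\end{defn}

\subsection*{Quasi-retracts of group pairs}

All groups are finitely generated and carry a left-invariant word metric~$d$.
A function~$u\colon G\to H$ is called \emph{Lipschitz} if there are constants~$L,C$ with $d(u(g),u(g'))\le L\cdot d(g,g')+C$ for all~$g,g'\in G$.

\begin{defn}[{\cite[Definition~1.4]{LSS}}]
A \emph{Lipschitz map of pairs} $f\colon (G,\calP)\to (H,\calQ)$ is given by a Lipschitz function~$f_1\colon G\to H$ and a function~$f_2\colon G/\calP\to H/\calQ$ for which there is a constant~$M$ such that~$f_1(A)$ and~$f_2(A)$ are at Hausdorff distance~$<M$ in~$H$ for all~$A\in G/\calP$.

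The pair~$(G,\calP)$ is a \emph{quasi-retract} of~$(H,\calQ)$ if there are Lipschitz maps of pairs $f\colon (G,\calP)\to (H,\calQ)$ and $r\colon (H,\calQ)\to (G,\calP)$ such that~$r_1f_1$ is at bounded distance from~$\id_G$ and $r_2f_2=\id_{G/\calP}$.
If the same two conditions also hold with~$f$ and~$r$ interchanged, the pairs are \emph{strongly quasi-isometric}.
\end{defn}

\subsection*{Quasi-isometry invariance}

The following is~\cite[Theorem~1.5]{LSS}.

\begin{thm}[Theorem~\ref{thm:FPn} and Theorem~\ref{thm:Fn}]
\label{thm:main}
Let~$n\ge 2$ and let the group pair~$(G,\calP)$ be a quasi-retract of the group pair~$(H,\calQ)$.
\begin{enumerate}[label=\enum]
	\item If~$(H,\calQ)$ is of type~$\sfFP_n$, then so is~$(G,\calP)$.
	\item If~$(H,\calQ)$ is of type~$\sfF_n$, then so is~$(G,\calP)$.
\end{enumerate}
In particular, both properties are invariant under strong quasi-isometry.
\end{thm}

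The proof in~\cite{LSS}, which is the only earlier one that we know of, adapts Alonso's argument.
For part~(i), it develops a relative form of Brown's criterion~\cite{Brown87} and applies it to modified Rips complexes.
For part~(ii), it also studies loops in coned-off Cayley graphs to handle relative finite presentability, and it characterises type~$\sfF_n$ as relative finite presentability together with type~$\sfFP_n$.

We use none of these steps.
Instead, we call a map~$\varphi$ \emph{almost equivariant} with respect to~$u\colon G\to H$ if its translates $x\mapsto u(g)^{-1}\varphi(gx)$, for~$g\in G$, have only finitely many restrictions to each compact set (Definition~\ref{defn:ae}).
The coset maps~$f_2$ and~$r_2$ are of this kind (Lemma~\ref{lem:cosets}).
Like equivariant maps, such maps can be lifted to free resolutions and extended over free cells, and they send finitely many orbits into finitely many orbits.
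Hence the usual argument for retracts works for quasi-retracts.
We run it once for resolutions and once for CW-complexes, and the two parts are independent of each other.
Since no metric on the complexes is involved, it does not matter that they may fail to be locally finite at the points of~$G/\calP$.

\subsection*{Related work}

For a single group and~$u=\id$, almost equivariant cochains and cellular maps were introduced by Dranishnikov~\cite{Dranishnikov11} in his study of macroscopic dimension, and we borrow his idea and terminology.
Extending a coarse map cell by cell with uniformly controlled fillings is a classical technique; see~\cite{AWP} and~\cite[Chapter~9]{DK}.
Versions for chain complexes appear in the work of Kapovich--Kleiner~\cite{KK}, Margolis~\cite{Margolis}, and Weis~\cite{Weis}.
In particular, Weis lifts a quasi-isometry to a chain map between free resolutions of finite type.
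For groups, X.~Li~\cite{XinLi} gave another proof of the coarse invariance of type~$\sfFP_n$, using homology with coefficients in products of the group ring.
What we add is the observation that Dranishnikov's condition, taken relative to a Lipschitz function between two groups, holds for the maps on cosets and is all that Theorem~\ref{thm:main} requires.

\section{Almost equivariant maps}
\label{sec:ae}

In this section, we collect the formal properties of almost equivariant maps.
Groups act on the left and maps between spaces are continuous.
We regard $G$-sets and $\IZ G$-modules as discrete $G$-spaces, so their compact subsets are the finite ones.

\begin{defn}
\label{defn:ae}
Let~$u\colon G\to H$ be Lipschitz and let~$\varphi\colon X\to Y$ be a map from a $G$-space to an $H$-space.
The \emph{translate} of~$\varphi$ by~$g\in G$ is the map
\[
	\varphi^g\colon X\to Y,\qquad \varphi^g(x)\coloneqq u(g)^{-1}\varphi(gx).
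\]
We say that~$\varphi$ has \emph{finitely many translates on}~$K\subset X$ if the set of restrictions $\{\varphi^g|_K\mid g\in G\}$ is finite.
The map~$\varphi$ is \emph{almost $u$-equivariant} if it has finitely many translates on every compact subset of~$X$.
\end{defn}

For example, every $G$-map is almost $\id_G$-equivariant.

\begin{lem}
\label{lem:formal}
In the situation of Definition~\ref{defn:ae}, the following holds:
\begin{enumerate}[label=\enum]
	\item The class of subsets of~$X$ on which~$\varphi$ has finitely many translates is closed under taking subsets, under finite unions, and under the action of~$G$.
\end{enumerate}
If~$\varphi$ is almost $u$-equivariant, then moreover:
\begin{enumerate}[label=\enum,start=2]
	\item For every compact~$K\subset X$, there is a compact~$K'\subset Y$ with $\varphi(GK)\subset HK'$;
	\item If~$v\colon H\to \Gamma$ is Lipschitz and~$\psi\colon Y\to Z$ is almost $v$-equivariant, then~$\psi\varphi$ is almost $vu$-equivariant;
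	\item If~$u'\colon G\to H$ is at bounded distance from~$u$, then~$\varphi$ is almost $u'$-equivariant.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The claims on subsets and finite unions are clear.
For fixed~$k\in G$, we have
\[
	\varphi^g(kx)=u(g)^{-1}u(gk)\cdot \varphi^{gk}(x).
\]
Since~$u$ is Lipschitz, the factor~$u(g)^{-1}u(gk)$ stays in a finite ball of~$H$ as~$g$ varies.
So if~$\varphi$ has finitely many translates on~$K$, then the same is true on~$kK$.

(ii) The set $K'\coloneqq \bigcup_{g\in G}\varphi^g(K)$ is a finite union of compact sets, and we have $\varphi(gK)=u(g)\varphi^g(K)\subset HK'$.

(iii) We have $(\psi\varphi)^g=\psi^{u(g)}\circ \varphi^g$.
For~$K$ compact, there are finitely many maps~$\varphi^g|_K$. They all take values in the compact set~$K'$ from~(ii), on which~$\psi$ has finitely many translates.

(iv) We have $u'(g)^{-1}\varphi(gx)=u'(g)^{-1}u(g)\cdot \varphi^g(x)$, and~$u'(g)^{-1}u(g)$ stays in a finite ball of~$H$.
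\end{proof}

The next lemma is the only place where we use the geometry of the cosets.

\begin{lem}
\label{lem:cosets}
If $f\colon (G,\calP)\to (H,\calQ)$ is a Lipschitz map of pairs, then the map $f_2\colon G/\calP\to H/\calQ$ is almost $f_1$-equivariant.
\end{lem}
\begin{proof}
Fix~$A\in G/\calP$ and~$a\in A$.
For~$g\in G$, the coset~$f_2(gA)$ contains a point within distance~$M$ of~$f_1(ga)$, and~$f_1(ga)$ is within distance~$L\cdot d(1,a)+C$ of~$f_1(g)$.
Hence the coset $f_1(g)^{-1}f_2(gA)$ meets the ball of radius $L\cdot d(1,a)+C+M$ about~$1\in H$.
This ball is finite and each of its points lies in exactly~$|\calQ|$ members of~$H/\calQ$.
Thus there are only finitely many possibilities for $f_1(g)^{-1}f_2(gA)$.
\end{proof}

\section{Quasi-isometry invariance}

We now prove the two parts of Theorem~\ref{thm:main}.
Each rests on a lemma that constructs almost equivariant maps by always solving the same filling problem in the same way.

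\subsection{Homological finiteness properties}

The plan is to lift a retraction of modules to free resolutions and to read off finite generation from the resulting chain homotopy.

The translates of an additive map between modules are additive.
It follows that an additive map is almost $u$-equivariant as soon as it has finitely many translates on each element of a generating set of the underlying abelian group.
Also, sums and differences of almost $u$-equivariant additive maps are almost $u$-equivariant.

\begin{lem}
\label{lem:lift}
Let~$u\colon G\to H$ be Lipschitz, let~$E$ be a free $\IZ G$-module, and let $\partial\colon F\to F'$ be a map of $\IZ H$-modules.
Let~$\alpha\colon E\to F'$ be an almost $u$-equivariant additive map with image in~$\partial(F)$.
Then $\alpha=\partial\beta$ for some almost $u$-equivariant additive map~$\beta\colon E\to F$.
\end{lem}
\begin{proof}
For every~$y\in \partial(F)$, fix a preimage~$\overline{y}\in F$.
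Let~$B$ be a $\IZ G$-basis of~$E$, and define~$\beta$ on the $\IZ$-basis~$GB$ by
\[
	\beta(gb)\coloneqq u(g)\cdot \overline{\alpha^g(b)}\qquad (g\in G,\ b\in B).
\]
Then $\partial\beta(gb)=u(g)\alpha^g(b)=\alpha(gb)$.
For each~$b\in B$, the element $\beta^g(b)=\overline{\alpha^g(b)}$ takes finitely many values as~$g$ varies.
By Lemma~\ref{lem:formal}~(i), the map~$\beta$ has finitely many translates on each element of~$GB$, so it is almost $u$-equivariant.
\end{proof}

The argument applies to arbitrary modules.

\begin{prop}
\label{prop:modules}
Let~$u\colon G\to H$ and~$v\colon H\to G$ be Lipschitz, with~$vu$ at bounded distance from~$\id_G$.
Let~$V$ be a $\IZ G$-module and let~$W$ be a $\IZ H$-module.
Suppose that there are additive maps~$\varphi\colon V\to W$ and~$\psi\colon W\to V$ such that~$\varphi$ is almost $u$-equivariant, $\psi$ is almost $v$-equivariant, and $\psi\varphi=\id_V$.
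If~$W$ is of type~$\sfFP_m$ for some~$m\ge 0$, then so is~$V$.
\end{prop}
\begin{proof}
A module of type~$\sfFP_m$ has a \emph{free} resolution that is finitely generated in degrees~$\le m$~\cite[Proposition~VIII.4.3]{Brown82}. Let~$F_*$ be such a resolution of~$W$.
Build a free resolution~$E_*$ of~$V$ degree by degree, taking~$E_k$ finitely generated whenever the module~$\partial(E_k)$ that it has to cover is finitely generated.
Here we put $E_{-1}\coloneqq V$ and $F_{-1}\coloneqq W$, and we write~$\partial$ also for the augmentations.

Starting from $\varphi_{-1}\coloneqq \varphi$, $\psi_{-1}\coloneqq \psi$, and $s_{-1}\coloneqq 0$, we construct for~$i\ge 0$ additive maps $\varphi_i\colon E_i\to F_i$, $\psi_i\colon F_i\to E_i$, and $s_i\colon E_i\to E_{i+1}$ that are almost equivariant with respect to~$u$, $v$, and~$\id_G$, respectively, and satisfy
\begin{equation}
\label{eqn:chain}
	\partial\varphi_i=\varphi_{i-1}\partial,\qquad
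	\partial\psi_i=\psi_{i-1}\partial,\qquad
	\partial s_i=\id-\psi_i\varphi_i-s_{i-1}\partial.
\end{equation}
We solve these equations in turn using Lemma~\ref{lem:lift}.
Each right-hand side is almost equivariant by Lemma~\ref{lem:formal}~(iii) and~(iv).
It remains to see that it takes values in the image of~$\partial$.
For~$i=0$, this holds because the augmentations are surjective and $\partial(\id-\psi_0\varphi_0)=(\id-\psi\varphi)\partial=0$.
For~$i\ge 1$, it follows from exactness, since $\partial\varphi_{i-1}\partial=0$, $\partial\psi_{i-1}\partial=0$, and
\[
	\partial(\id-\psi_i\varphi_i-s_{i-1}\partial)
	=(\id-\psi_{i-1}\varphi_{i-1}-\partial s_{i-1})\partial
	=s_{i-2}\partial\partial=0.
\]

We show by induction that~$E_k$ is finitely generated for~$k=0,\ldots,m$.
Applying~$\partial$ to the last equation in~\eqref{eqn:chain} gives $\partial=\partial(\psi_k\varphi_k+s_{k-1}\partial)$ on~$E_k$, and therefore
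\[
	\partial(E_k)=\partial\bigl(\psi_k(F_k)+s_{k-1}(E_{k-1})\bigr).
\]
By Lemma~\ref{lem:formal}~(ii), applied to a finite generating set, an almost equivariant additive map sends a finitely generated module into a finitely generated submodule.
Now~$F_k$ is finitely generated, and so is~$E_{k-1}$ unless~$k=0$, in which case~$s_{k-1}=0$.
Hence $\psi_k(F_k)+s_{k-1}(E_{k-1})$ lies in a finitely generated $\IZ G$-submodule of~$E_k$, and this submodule maps onto~$\partial(E_k)$.
Thus~$\partial(E_k)$ is finitely generated, and so is~$E_k$ by the choice of resolution.
\end{proof}

\begin{thm}
\label{thm:FPn}
Let~$n\ge 1$ and let~$(G,\calP)$ be a quasi-retract of~$(H,\calQ)$.
If~$(H,\calQ)$ is of type~$\sfFP_n$, then so is~$(G,\calP)$.
\end{thm}
\begin{proof}
Let~$f$ and~$r$ be the maps of the quasi-retraction.
By Lemma~\ref{lem:cosets}, the additive extensions of~$f_2$ and~$r_2$ to~$\IZ[G/\calP]$ and~$\IZ[H/\calQ]$ are almost equivariant with respect to~$f_1$ and~$r_1$.
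They commute with the augmentations, so they restrict to maps $\varphi\colon \Delta_{G/\calP}\to \Delta_{H/\calQ}$ and $\psi\colon \Delta_{H/\calQ}\to \Delta_{G/\calP}$.
Since~$r_2f_2=\id$, we have~$\psi\varphi=\id$.
Apply Proposition~\ref{prop:modules} with~$m=n-1$.
\end{proof}

\begin{rem}
Replacing~$\IZ$ by a ring~$R$ and additive maps by $R$-linear maps, the same proof gives Theorem~\ref{thm:FPn} for type~$\sfFP_n$ over~$R$.
\end{rem}

\subsection{Geometric finiteness properties}

We repeat the argument with cells in place of basis elements.
We use the following standard facts on CW-complexes.
Every compact subset lies in a finite subcomplex.
By cellular approximation, if~$Y$ is contractible, then every map $S^{i-1}\to Y^{(i-1)}$ extends to a map $D^i\to Y^{(i)}$; for~$i=0$, this just says that~$Y$ has a vertex.
Finally, by killing homotopy groups, a $(k-1)$-connected $G$-CW-complex can be made contractible by attaching free $G$-orbits of cells of dimension~$>k$.
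Here $(-1)$-connected means non-empty.

\begin{lem}
\label{lem:extend}
Let~$u\colon G\to H$ be Lipschitz, let~$(X,A)$ be a relatively free $G$-CW-pair, and let~$Y$ be a contractible $H$-CW-complex.
Then every almost $u$-equivariant cellular map~$\varphi\colon A\to Y$ extends to an almost $u$-equivariant cellular map~$X\to Y$.
\end{lem}
\begin{proof}
For every~$i\ge 0$ and every map $a\colon S^{i-1}\to Y^{(i-1)}$, fix an extension $\overline{a}\colon D^i\to Y^{(i)}$.
Suppose that~$\varphi$ has been extended to a cellular map on~$A\cup X^{(i-1)}$ with finitely many translates on each closed cell.
For each orbit of $i$-cells outside~$A$, choose a characteristic map~$\chi\colon D^i\to X$ of one of its cells, and set
\[
	a_g\coloneqq \varphi^g\circ \chi|_{S^{i-1}},\qquad
	\varphi(g\chi(x))\coloneqq u(g)\cdot \overline{a_g}(x)\qquad (g\in G,\ x\in D^i).
\]
For~$x\in S^{i-1}$, this agrees with the given value of~$\varphi$.
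Since the orbit is free, we obtain a well-defined cellular extension to~$A\cup X^{(i)}$.

The compact set~$\chi(S^{i-1})$ lies in finitely many closed cells of~$X^{(i-1)}$, so there are only finitely many distinct maps~$a_g$.
As $\varphi^g\circ \chi=\overline{a_g}$, the map~$\varphi$ has finitely many translates on~$\chi(D^i)$, and by Lemma~\ref{lem:formal}~(i) also on the other closed cells in its orbit.
By induction on~$i$, we obtain a cellular map~$X\to Y$ with finitely many translates on each closed cell, and hence on each compact set.
\end{proof}

\begin{thm}
\label{thm:Fn}
Let~$n\ge 1$ and let~$(G,\calP)$ be a quasi-retract of~$(H,\calQ)$.
If~$(H,\calQ)$ is of type~$\sfF_n$, then so is~$(G,\calP)$.
\end{thm}
\begin{proof}
Let~$f$ and~$r$ be the maps of the quasi-retraction, and let~$(Y,H/\calQ)$ be a relatively free $H$-CW-pair with~$Y$ contractible and~$Y^{(n)}$ cocompact.
We show by induction on~$k=0,\ldots,n$ that there is a relatively free $G$-CW-pair~$(X,G/\calP)$ with~$X$ contractible and~$X^{(k)}$ cocompact.
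For~$k=0$, attach free orbits of cells of positive dimension to~$G/\calP$.

Let~$1\le k\le n$ and let~$(X,G/\calP)$ be such a pair with~$X^{(k-1)}$ cocompact.
By Lemma~\ref{lem:cosets} and Lemma~\ref{lem:extend}, the maps~$f_2$ and~$r_2$ extend to cellular maps
\[
	\varphi\colon X\to Y\qquad\text{and}\qquad \psi\colon Y\to X
\]
that are almost equivariant with respect to~$f_1$ and~$r_1$.
By Lemma~\ref{lem:formal}~(iii) and~(iv), the map~$\psi\varphi$ is almost $\id_G$-equivariant, and it is the identity on~$G/\calP$ because $r_2f_2=\id$.
Hence the formulas
\[
	s(x,0)\coloneqq x,\qquad s(x,1)\coloneqq \psi\varphi(x),\qquad s(p,t)\coloneqq p\quad (p\in G/\calP)
\]
define an almost $\id_G$-equivariant cellular map to~$X$ on the $G$-subcomplex
\[
	\bigl(X\times \{0,1\}\bigr)\cup \bigl(G/\calP\times [0,1]\bigr)\subset X\times [0,1].
\]
The remaining cells of~$X\times [0,1]$ are free.
So Lemma~\ref{lem:extend} extends~$s$ to an almost $\id_G$-equivariant cellular homotopy $s\colon X\times [0,1]\to X$ from~$\id_X$ to~$\psi\varphi$.

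The complexes~$Y^{(k)}$ and~$X^{(k-1)}\times [0,1]$ are cocompact, and they are mapped into~$X^{(k)}$ by~$\psi$ and~$s$.
By Lemma~\ref{lem:formal}~(ii), there is a cocompact $G$-subcomplex~$Z$ of~$X^{(k)}$ with
\[
	X^{(k-1)}\cup \psi\bigl(Y^{(k)}\bigr)\cup s\bigl(X^{(k-1)}\times [0,1]\bigr)\subset Z.
\]
We claim that~$Z$ is $(k-1)$-connected.
For~$0\le i\le k-1$, every map~$S^i\to Z$ is homotopic in~$Z$ to a map~$c\colon S^i\to Z^{(i)}=X^{(i)}$.
The homotopy~$s$ deforms~$c$ within~$Z$ to~$\psi\varphi c$.
The map~$\varphi c\colon S^i\to Y^{(i)}$ extends to a disc in~$Y^{(i+1)}\subset Y^{(k)}$, and~$\psi$ carries this disc into~$Z$.
This proves the claim.

We can therefore make~$Z$ contractible by attaching free orbits of cells of dimension~$>k$.
The resulting complex contains~$G/\calP$, is free outside~$G/\calP$, and has the cocompact $k$-skeleton~$Z$.
This completes the induction.
\end{proof}

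Strongly quasi-isometric pairs are quasi-retracts of each other, so Theorem~\ref{thm:FPn} and Theorem~\ref{thm:Fn} give all of Theorem~\ref{thm:main}.

\end{document}
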